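\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\P{\mathcal P}
\def\rk{\operatorname{rk}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[An Apollonian packing in eighteen dimensions]{Reflection groups and an Apollonian packing in eighteen dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sphere packing in $n$ dimensions has the Apollonian property if each of its spheres belongs to a cluster of $n+2$ mutually tangent spheres. Baragar found space-filling examples of Boyd--Maxwell type, that is, generated by reflection groups that preserve a lattice, in dimensions as high as nine. We construct infinitely many in eighteen dimensions, and prove that eighteen is the only dimension above nine in which one exists. More generally, a space-filling Boyd--Maxwell packing that contains even one cluster exists in dimension $n\geq2$ if and only if $n\leq 9$ or $n=18$.
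\end{abstract}

\maketitle

\section*{Introduction}
The Apollonian circle packing and Soddy's sphere packing fill space, are generated by finitely many reflections that preserve a lattice, and have every sphere in a cluster of $n+2$ mutually tangent spheres. In the language of Section~\ref{packings}, they are Apollonian Boyd--Maxwell packings. Baragar gave such packings in dimensions $4$, $5$ and $6$ \cite{Bar18,Bar19}. In \cite{Bar20} he showed that the nodal curves on a generic nodal Enriques surface give one in dimension $8$. From it he derived another in dimension $9$, and a weakly Apollonian one in dimension $7$, in which only some of the spheres lie in clusters. All of these occur in Maxwell's tables \cite{Max82}, which end in dimension nine.

In this paper, we determine what happens beyond nine dimensions. There are infinitely many Apollonian Boyd--Maxwell packings in dimension $18$, and in every other dimension $n\geq10$ there is not even a weakly Apollonian one. Weakly Apollonian Boyd--Maxwell packings therefore exist exactly for
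\[
n=2,3,4,5,6,7,8,9\text{ and }18.
\]
Apollonian ones exist in all of these dimensions except possibly $7$. If the reflections in the spheres are also required to preserve the lattice, then $7$ is excluded. This is Theorem~\ref{main}. We do not decide dimension $7$ without that requirement. The invariant lattice is part of the definition in \cite{Bar20}, and our nonexistence proof depends on it.

The closest earlier work concerns packings with no condition on tangencies. Kontorovich and Nakamura related reflective packings to Coxeter polytopes of finite volume \cite{KN19}. Bogachev, Kolpakov and Kontorovich gave superintegral examples in dimensions $14$ and $18$, and used a theorem of Esselmann to rule out superintegral examples for $n\geq19$ \cite{BKK22}. Their example in dimension $18$ comes from repeatedly doubling a polytope of Vinberg and Kaplinskaya \cite{VK78}; see also Allcock \cite{All06}. We use the same polytope and the same idea. What is new in the construction is the cluster of twenty spheres, which comes from a chain of mirrors of the kind described in \cite[Theorem~3.1]{Bar20}.

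Most of our work is in dimensions $10$ through $17$, where reflective packings without a known cluster are plentiful. Following Vinberg and Esselmann \cite{Vin84,Ess96}, we show that certain lattices have cusps with too few roots. This is not enough by itself, since reflection in a sphere of the packing need not preserve the lattice. It fails to in Baragar's seven-dimensional example. The main step is to rule this out in the cases we need, by studying short weights of the root systems at cusps.

Section~\ref{s1} contains definitions and the tools from the theory of lattices. Section~\ref{s2} constructs the packings in eighteen dimensions. In Section~\ref{s3} we find lattices that are not reflective, in Section~\ref{s4} we study the reflections in the spheres, and in Section~\ref{s5} we deduce the list of dimensions.

\section{Background}\label{s1}

\subsection{Sphere packings}\label{packings}
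Let $V$ be a rational quadratic space of signature $(n+1,1)$, with $n\geq2$. (The sign is opposite to that in \cite{Bar20}.) The \emph{norm} of $x$ is $x^2=x\cdot x$, and we set $Q(x)=x^2/2$. A vector $\nu$ of positive norm determines a hyperplane $H_\nu$ in $\mathbb H^{n+1}$, a reflection $R_\nu$, and an oriented sphere at infinity, whose ball lies on the side $x\cdot\nu>0$.

A \emph{packing} is a set of such spheres whose balls have disjoint interiors. It is \emph{maximal} if the union of the balls is dense. A \emph{cluster} is a set of $n+2$ mutually tangent spheres of the packing. As in \cite[\S1.4]{Bar20}, a \emph{Boyd--Maxwell packing} is a packing $\P=\Gamma(S)$, where $\Gamma$ is generated by finitely many reflections and preserves a lattice in $V$, and $S\subset V$ is finite. It is \emph{weakly Apollonian} if it is maximal and contains a cluster, and \emph{Apollonian} if moreover every sphere lies in a cluster. Its \emph{supergroup} is generated by $\Gamma$ and the $R_\nu$ for $\nu\in\P$. We call $\P$ \emph{arithmetic} if the supergroup also preserves a lattice in $V$.

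The residual set of a maximal Boyd--Maxwell packing is the limit set of $\Gamma$, so the Structure Theorem of \cite{KN19} applies (see also \cite{KK21} and \cite[\S3.2]{BKK22}). It gives the following.
\begin{itemize}
\item[(S1)] The supergroup has finite covolume. For each $\nu\in\P$, the group $\Gamma_\nu$ generated by the reflections of $\Gamma$ that fix $\nu$ has finite covolume in $H_\nu$.
\item[(S2)] Conversely, suppose a facet of a Coxeter polytope of finite volume is perpendicular to all adjacent facets. Then the orbit of its sphere under the group generated by the reflections in the other facets is a maximal packing.
\end{itemize}

We write $U$ for the even unimodular hyperbolic plane, $I_k$ for $\la1\ra^k$, and $L(k)$ for $L$ with its form multiplied by $k$. The root lattices $A_k$, $D_k$, $E_k$ have roots of norm $2$.

Tangent spheres have norms in the same square class. After scaling the form, a cluster is therefore given by $s_0,\dots,s_{n+1}\in V$ with $s_i^2=2$ and $s_i\cdot s_j=-2$. The vectors $e_j=(s_0+s_j)/2$ for $j\geq1$ are isotropic and orthogonal to $s_0$, and $e_j\cdot e_k=-1$. So $e_1,e_2$ span $U$, and the $e_j-e_1-e_2$ for $j\geq3$ span $A_{n-1}$. Over $\Q$, this gives
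\begin{equation}\label{form}
V\cong\la2\ra\oplus s_0^\perp,\qquad s_0^\perp\cong U\oplus A_{n-1}\cong I_n\oplus\la-n\ra .
\end{equation}

\subsection{Reflective lattices}
For a lattice $M$, let $M_p=M\otimes\Z_p$. Its discriminant group is $D=M^*/M$, with $p$-part $D_p$. If $M$ is even, norms in $D$ are defined modulo $2$. A \emph{root} is a primitive $r\in M$ of positive norm such that $R_r$ preserves $M$, that is, $r/Q(r)\in M^*$. A Lorentzian lattice is \emph{reflective} if its reflections generate a group of finite covolume. We use two classification theorems.
\begin{itemize}
\item[(E)] (Esselmann \cite{Ess96}) A reflective lattice of signature $(d,1)$ has $d\leq19$ or $d=21$. In the latter case it is similar over $\Q$ to $I_{21}\oplus\la-1\ra$.
\item[(N)] (Nikulin \cite{Nik83}; the list is reproduced in \cite{GN16}) Let $M$ be an even Lorentzian lattice of rank at least $11$ in which the reflections in vectors of norm $2$ generate a group of finite covolume. Then $\rk M\leq19$, and either $2D=0$, or $M$ is $U\oplus E_8\oplus A_2$ or $U\oplus E_8\oplus A_3$.
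\end{itemize}

\subsection{Reduced lattices}
We need a form of Watson's reduction \cite{Wat62}. For an even $\Z_p$-lattice $L$, let
\[
L^\flat=\{x\in L\cap pL^*: p\mid Q(x)\},
\]
with the form divided by $p$. This is an even lattice, and $L^{\flat\flat}\supset pL$. We call $L$ \emph{reduced} if $L^{\flat\flat}=pL$. In that case $L^\flat$ is reduced and has the same isometries as $L$.

\begin{lemma}\label{reduced}
An even $\Z_p$-lattice invariant under a group of isometries lies in a reduced invariant lattice. A reduced lattice has the form $U^a\oplus U(p)^b\oplus A$, where $A$ consists of all vectors with $Q(x)\in\Z_p$ in an anisotropic space. The operation $\flat$ exchanges $a$ and $b$. No root $r$ of a reduced lattice has $p^2\mid Q(r)$.
\end{lemma}

\begin{proof}
The lattice $p^{-1}L^{\flat\flat}$ is even for the original form, so a maximal even invariant lattice is reduced. Given a reduced $L$, split off copies of $U$ and $U(p)$ until what remains, $A$, has no such summand. If $x\in A\setminus A^\flat$ had $p\mid Q(x)$, then $x$ and a vector having product $1$ with it would span a copy of $U$, by Hensel's lemma. Thus $A^\flat=\{x\in A:p\mid Q(x)\}$. The same argument applies to $A^\flat$, since a copy of $U$ in it is a summand $U(p)$ of $A$. Hence $\{x\in A:p^2\mid Q(x)\}=A^{\flat\flat}=pA$, which gives the description of $A$. The operation $\flat$ exchanges $U$ and $U(p)$. Finally, a root with $p^2\mid Q(r)$ would lie in $L^{\flat\flat}=pL$.
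\end{proof}

Note that $\rk A\leq4$, that $a+b$ is the Witt index, and that $pL^*\subset L$ for odd $p$. We call the copies of $U$ and $U(p)$ \emph{hyperbolic summands}, and say that $L$ is \emph{balanced} if it is reduced and $a\geq b$. A lattice over $\Z$ is reduced or balanced if it is so at every prime. Given a group preserving a lattice, we can make the lattice balanced at any chosen primes, at the cost of scaling the form by some of those primes.

\subsection{Cusps and weights}
The last assertion of the next lemma is Vinberg's condition on cusps \cite{Vin84}.

\begin{lemma}\label{cusp}
Let $M$ be an even Lorentzian lattice, and $W\leq O(M)$ a reflection group of finite covolume. Let $G$ be a positive definite rational $k\times k$ matrix with $k\leq\rk M-5$. Suppose that for each prime $q$ we are given $k$ vectors in $M_q^*$ with Gram matrix $G$. After moving them by isometries of $M_q$ that act trivially on $D_q$, we may assume that they come from the same $k$ vectors of $M^*$, and that these are orthogonal to an isotropic vector $e\in M$. At one prime, the line of $e$ may be prescribed along with the vectors. The roots of $W$ orthogonal to $e$ give a finite root system that spans the Euclidean space $e^\perp/e$.
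\end{lemma}

\begin{proof}
By the Hasse--Minkowski theorem, $G$ is the Gram matrix of rational vectors. By Witt's theorem, local isometries carry these to the given vectors, and almost all of them may be taken to preserve $M_q$. The orthogonal complement has dimension at least $5$, so we may give the isometries determinant $1$ and trivial spinor norm. Strong approximation \cite[\S104]{OM63} gives the first claim. The complement is isotropic by Meyer's theorem, and its rational isotropic lines are dense in the $q$-adic ones. This gives $e$. Since $W$ has finite index in $O(M)$, the point $e$ is an ideal vertex of a chamber of $W$, and the walls through it give a root system of full rank.
\end{proof}

We say that the vectors have been \emph{placed at a cusp}, and use the same letters for their images in $e^\perp/e$.

To find local vectors in given classes of $D_q$, write $M_q=U^a\oplus M'$, choose representatives $u_i$ in the dual of $M'$, and add to them vectors of $U^a$ whose Gram matrix is $G-[u_i\cdot u_j]$. This \emph{corrected matrix} is even if $G$ agrees with the discriminant form. An even $k\times k$ matrix of corank $d$ modulo $q$ is a Gram matrix in $U^a$ whenever
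\begin{equation}\label{embed}
k\leq a\qquad\text{or}\qquad k+d<2a .
\end{equation}
In the first case, use one copy of $U$ for each vector. In the second, imbed the unimodular Jordan block; its complement is unimodular of rank greater than $2d$, so contains $U^d$.

A \emph{weight} of a finite root system is a vector $y$ in its span with $y\cdot r/Q(r)\in\Z$ for all roots $r$. When all roots have even norm, the tables of fundamental weights give the following.
\begin{itemize}
\item[(W1)] A nonzero weight of norm less than $1$ has norm $k/(k+1)$ for some $k\geq1$. It lies in the span of a component $A_k$ and generates $A_k^*/A_k$.
\item[(W2)] If $y$ is a weight of norm $4/3$, the components not orthogonal to $y$ form one of $E_6$, $A_5$, $A_5\oplus A_1$, $A_2\oplus A_2$, $A_2(2)$. In the first four cases, a nonzero weight of these components whose product with $y$ is an integer has norm at least $2$, $3/2$, $2$, $4/3$ respectively.
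\end{itemize}

\section{The Apollonian packings in eighteen dimensions}\label{s2}

\begin{theorem}\label{eighteen}
There is an arithmetic Apollonian Boyd--Maxwell packing in eighteen dimensions. For a suitable point at infinity, all of its curvatures are integers.
\end{theorem}

\begin{proof}
Let $\epsilon_0,\dots,\epsilon_{19}$ be the standard basis of $\Q^{20}$, let $\sigma(x)=\sum x_i$, and set
\[
x\cdot y=\sum x_iy_i-\tfrac1{18}\sigma(x)\sigma(y),\qquad
L=\{x\in\Z^{20}\cup(\Z+\tfrac12)^{20}:\sigma(x)\in6\Z\}.
\]
The lattice $L$ is integral and has index $3$ in the Euclidean unimodular lattice $D_{20}^+$, so its determinant is $9(1-\frac{20}{18})=-1$. Its integer vectors have even norm and the others have odd norm. Thus $L\cong I_{19}\oplus\la-1\ra$, which is reflective \cite{VK78}. Its roots have norm $1$ or $2$. We call the chambers of its reflection group \emph{cells}; they have finite volume.

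Let $c=-(1,\dots,1)$ and $s_i=2\epsilon_i+c\in L$. Then $c^2<0$, and
\[
c\cdot x=\sigma(x)/9,\qquad s_i\cdot x=2x_i .
\]
So $s_i^2=2$ and $s_i\cdot s_j=-2$, and the twenty spheres $s_i$ are mutually tangent. They are permuted transitively by the reflections in $\alpha_i=\epsilon_i-\epsilon_{i-1}$, $1\leq i\leq19$.

The vectors of norm $2$ orthogonal to $c$ form the root system $A_{19}$ with simple roots $\alpha_i$. The mirrors of norm $2$ therefore cut out a chamber $C$ that contains $c$ and has the $\alpha_i$ among its outward normals. We claim that $c+s_0\in C$. Since $\alpha_i\cdot s_0\leq0$, it is enough to show that $r\cdot(c+s_0)\leq0$, that is, $r_0\leq j/3$, for every $r$ of norm $2$ with $\sigma(r)=-6j<0$. Such an $r$ has $2+2j^2=\sum r_i^2\geq6j$, so $j\geq3$. If $r_0>j/3$, then
\[
\sum r_i^2\geq r_0^2+\frac{(6j+r_0)^2}{19}>\frac{20j^2}{9}\geq2+2j^2,
\]
a contradiction. Thus $C$ meets $H_{s_0}$, at $c+s_0$. A vector of norm $2$ has even product with $s_0$, so any other mirror of norm $2$ that meets $H_{s_0}$ is perpendicular to it. Hence $F=C\cap H_{s_0}$ is a facet of $C$, perpendicular to all adjacent facets.

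Call a mirror of norm $1$ a \emph{cut} if it meets the interior of $C$. Distinct cuts are disjoint. For if mirrors $H_u$ and $H_{u'}$ of norm $1$ intersect, then $u\cdot u'=0$ and $u\pm u'$ have norm $2$. One of $|u\cdot x|$ and $|u'\cdot x|$ then exceeds the other throughout the interior of $C$, so at most one of the two mirrors is a cut. The cuts therefore divide $C$ into a locally finite tree of cells.

No cut divides $F$. Indeed, if $u^2=1$ then $u\cdot s_0$ is odd, so if $H_u$ meets $H_{s_0}$ we may assume $u\cdot s_0=1$. Then $2u-s_0$ has norm $2$, and its mirror meets $H_{s_0}$ exactly where $H_u$ does. Thus $F$ is a facet of a single cell $P_0$.

Let $P_k$ be the union of the cells within distance $k$ of $P_0$ in the tree. Take $k\geq1$ so large that every $H_{\alpha_i}$ contains a facet of $P_k$. The polytope $P_k$ is convex and has finite volume. Each of its dihedral angles is an angle of $C$ or of a cell, so it is a Coxeter polytope. A cut that bounds $P_k$ is separated from $P_0$ by another cut, so misses $F$. Hence $F$ is perpendicular to all adjacent facets of $P_k$.

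Let $\Gamma_k$ be generated by the reflections in the other facets. By (S2), $\P_k=\Gamma_k(s_0)$ is a maximal packing. It contains the cluster $s_0,\dots,s_{19}$ and is a single orbit, so it is Apollonian. Its supergroup preserves $L$. With $s_0+s_1$ as the point at infinity and a suitable unit of length, the curvature of $s\in\P_k$ is the integer $-s\cdot(s_0+s_1)$.
\end{proof}

\begin{theorem}
The packings $\P_k$ fall into infinitely many classes under M\"obius transformations.
\end{theorem}

\begin{proof}
Choose $m\geq1$ with $mL\subset\sum\Z s_i$, and choose $w\in mL$ in the interior of $P_0$. For a packing $\P$ whose vectors have norm $2$, let
\[
d(\P)=\sup_x\,\min_{s\in\P}|x\cdot s|,
\]
where $x$ ranges over the integer combinations of vectors of $\P$ such that $x^2=w^2$ and $x\cdot s\leq0$ for all $s\in\P$. This is a M\"obius invariant.

For $\P_k$ it suffices to take $x\in P_k$. The minimum is then attained at $s_0$, because $s-s_0$ is a nonnegative combination of outward normals of $P_k$. A cell contains only finitely many vectors of $L$ of each negative norm, so $d(\P_k)$ is finite.

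By (N), applied to the even sublattice of $L$, the chamber $C$ has infinite volume. So it contains infinitely many cells, each with an image $x\in mL$ of $w$. The projections of these images to $H_{s_0}$ lie in $F\cap\frac12L$, so only finitely many of them have $|x\cdot s_0|$ below a given bound. Hence $d(\P_k)\to\infty$.
\end{proof}

\section{Lattices that are not reflective}\label{s3}

\subsection{Large primes}
Let $K$ be an even positive definite lattice whose roots span $K\otimes\Q$, and let $p\geq5$. Let $R_1$ be the set of roots with $p\mid Q(r)$, and $R_0$ the set of other roots. These sets are orthogonal, since the norms of non-orthogonal roots have ratio $1$, $2$ or $3$. We write $z=z_0+z_1$ for the corresponding decomposition of a vector.

\begin{lemma}\label{split}
Let $v\in K$, and let $z\in K^*$ with $pz\in K$. Then $z_0$ is a weight of $R_0$. If $v^2<p/2$, then $v_1=0$. If $p^2\nmid\det K$, then $z_1^2\neq2/(3p)$.
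\end{lemma}

\begin{proof}
For $r\in R_0$, the product $z\cdot r$ is an integer and $Q(r)$ divides $pz\cdot r$. This gives the first claim. The vectors $v_1$ and $pz_1$ are weights of $R_1$, and (W1) applies to $R_1(1/p)$. So $v_1=0$ or $v_1^2\geq p/2$. If $z_1^2=2/(3p)$, then $R_1$ contains $A_2(p)$. Its two simple roots, divided by $p$, are independent in $K^*/K$, so $p^2\mid\det K$.
\end{proof}

\begin{theorem}\label{primes}
Let $M$ be a balanced reflective Lorentzian lattice of rank at least $11$. Then no prime $p\geq11$ divides $\det M$.
\end{theorem}

\begin{proof}
Every $M_q$ has Witt index at least $4$, so contains $U^2$. Suppose $p\geq11$ divides $\det M$. Then $D_p$ has elements of norm $2h/p$ for all $h$ in at least one quadratic class modulo $p$, and in both classes if $p^2\mid\det M$.

Suppose first that some such $h$ satisfies $2\leq h<p/4$. By \eqref{embed}, we can place at a cusp vectors $v\in M$ and $z\in M^*\cap p^{-1}M$ with
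\[
v^2=2\lfloor p/4\rfloor,\qquad z^2=2h/p,\qquad v\cdot z=1 .
\]
The matrix is positive definite because $8\lfloor p/4\rfloor>p$. Apply Lemma~\ref{split} to the image $K$ of $M\cap e^\perp$ in $e^\perp/e$. It gives $v_1=0$, and $z_0=0$ because $z^2<1/2$. This contradicts $v\cdot z=1$.

For $p\geq13$ both classes contain such an $h$. For a residue, take $3$ if $p=13$ and $4$ otherwise. For a non-residue, take the least one, which is $2,3,2,5$ for $p=13,17,19,23$, and is less than $\sqrt p+1<p/4$ for $p\geq29$.

So $p=11$ and $h=2$ does not occur. Then $11^2\nmid\det M$, and $D_{11}$ has an element of norm $8/11$. Place at a cusp a copy of $A_2$ in $M$, and a vector $z$ in that class with $z^2=8/11$ whose projection to $A_2$ is a fundamental weight. The Gram matrix has determinant $2/11$. At odd primes the corrected matrix can be taken unimodular, so \eqref{embed} applies. At $2$, use $A_2\oplus\la2/33\ra\subset A_2\oplus A_2\cong U^2$. Now $A_2\subset R_0$, so $2/3\leq z_0^2\leq8/11$, and (W1) gives $z_0^2=2/3$. Then $z_1^2=2/33$, contrary to Lemma~\ref{split}.
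\end{proof}

\subsection{The lattices of a cluster}
Let
\[
L_n=\begin{cases}\la2\ra\oplus U\oplus A_{n-1},&n=7,10,12,16,\\ U\oplus A_{n-1},&n=14,15.\end{cases}
\]
Consider a reduced $\Z_2$-lattice in a space similar to $L_n\otimes\Q_2$. Its summand $A$ in Lemma~\ref{reduced} is $0$ for $n=15$, and has the form $\la2u\ra$ for $n=7,14$. For $n=10,12,16$ the signed discriminant is $-5,6,2$ respectively. So $A$ has the form $\la2u,2u'\ra$ for $n=10$, and $\la2u,4u'\ra$ for $n=12,16$. Here $u$ and $u'$ are units.

In these last three cases, $D_2$ has an element of order $2$ and odd norm that is fixed by every isometry and is represented in $A^*$. For $n=10$ it is the characteristic element of the discriminant form, and for $n=12,16$ it is the nonzero element of $2D_2$. We call it the \emph{canonical class}.

\begin{theorem}\label{table}
Let $n\in\{7,10,12,14,15,16\}$. No lattice in $L_n\otimes\Q$ that agrees with $L_n$ at all odd primes is reflective.
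\end{theorem}

\begin{proof}
Suppose $L$ is reflective. We may make it reduced at $2$, and for $n=10,12,16$ adjoin the canonical class. Then $L\otimes\Z_2=J_0\oplus J_1(2)$ with $J_0$, $J_1$ unimodular. Let $\ell=\rk J_1$. By Lemma~\ref{reduced}, the possibilities are as follows, with $\ell$ increasing in steps of two.
\[
\begin{array}{c|cccccc}
n&7&10&12&14&15&16\\ \hline
J_0&\text{even}&\text{odd}&\text{odd}&\text{even}&\text{even}&\text{odd}\\
J_1&\text{odd}&\text{even}&\text{odd}&\text{odd}&\text{even}&\text{odd}\\
\ell&1,\dots,9&0,\dots,10&1,\dots,13&1,\dots,15&0,\dots,16&1,\dots,17
\end{array}
\]
The lattice $L'=(L^*\cap\frac12L)(2)$ has the same isometries as $L$, and has $J_0$ and $J_1$ exchanged. At an odd prime $p\mid n$, the $p$-modular Jordan block is $\la-n\ra$ for $L$, and $\la-2n\ra$ for $L'$.

A Lorentzian lattice of this kind is determined by its rank, its $p$-modular blocks for odd $p$, and the ranks and parities of $J_0$ and $J_1$. Indeed, the determinant and the oddity formula then fix the $2$-adic symbol up to equivalence, and the genus has one class \cite[Ch.~15, \S\S7, 9]{CS99}. Comparing these invariants shows that $L$ or $L'$ is isometric to
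\[
U\oplus K\oplus F\qquad\text{or}\qquad U(2)\oplus K\oplus F,
\]
with $K$ and one of the listed $F$ taken from Table~\ref{tab}.

In all rows but one, $K=\Z R+\Z w$. Here $w$ has norm $t$, and its projection $\omega$ to the span of $R$ is a sum of fundamental weights, one from each component, with the listed norms. So $\det K=(t-\omega^2)\det R$, and for odd $p\mid\det K$ the $p$-modular block is $\la t-\omega^2\ra$. In the two rows where $R$ has a component $A_k(2)$, the Gram matrix of $K$ has corank $6$ and $3$ modulo $2$, so the $2$-part of $K^*/K$ has exponent $2$.

In the row marked $*$, let $\alpha_1,\dots,\alpha_4$ be the simple roots of $A_4$ in order, let $\beta$ be a root of $A_2$, and set
\[
K=\{x\in A_4\oplus A_2: x\cdot(\alpha_4+\beta)\text{ is even}\}.
\]
Since $Q(\alpha_4+\beta)$ is even, its $2$-modular block is $U(2)$.

\begin{table}[ht]
\small
\[
\begin{array}{c|l|c|c|c|c|c|l}
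n&\ell&&R&\omega^2&t&\det K&F\\ \hline
7&1,3&L&E_6&4/3&6&14&0\\
&5,7,9&L'&A_2&2/3&3&7&I_4,\ D_4\\ \hline
10&0&L&E_6&4/3&3&5&I_3\\
&2,\dots,10&L'&A_2&2/3&4&10&E_7,\ D_4\oplus A_1^3,\ A_1^7\\ \hline
12&1,3,5&L&A_9&12/5&3&6&I_2,\ A_1^2\\
&7,9&L&A_4\oplus A_6(2)&6/5+12/7&3&192&A_1\\
&11,13&L'&D_9&9/4&3&3&I_1\oplus A_1\\ \hline
14&1,\dots,11&L&A_4&6/5&4&14&E_8,\ D_4^2,\ E_8(2)\\
&13,15&L'&A_2&2/3&3&7&I_{10}\\ \hline
15&0,2&L&E_7\oplus A_6&3/2+10/7&4&15&0\\
&4,\dots,14&L'&*&&&60&E_8,\ D_4^2,\ E_8(2)\\
&16&L'&D_{11}&11/4&4&5&A_2\\ \hline
16&1&L&A_{13}&20/7&3&2&I_2\\
&3,\dots,9&L&A_9\oplus A_2(2)&8/5+4/3&3&8&I_4,\ A_1^4
\end{array}
\]
\caption{\label{tab}The summands $K$ and $F$. For $n=16$, passing to $L'$ replaces $\ell$ by $18-\ell$, so only $\ell\leq9$ is listed.}
\end{table}

By Vinberg's condition, the roots of $K\oplus F$ have full rank. If a root $r=k+f$ has both components nonzero, then the integer $2k\cdot r/r^2$ equals $1$, so $r^2=2k^2$ and $R_k$ preserves $K$. Hence the roots of $K$ have full rank. We show that they do not.

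Suppose $K=\Z R+\Z w$ has a root $r$ outside the span of $R$. If $r\perp R$, then $2\omega=w+R_r(w)\in\Z R$. This is false, as $\omega$ has order at least $3$ modulo $\Z R$ in every row. No irreducible root system contains any of the three reducible systems in the table. So $r$ enlarges one component of $R$ to an irreducible system of rank one more, say of rank $j$, and leaves any other component alone. The enlarged component spans a lattice whose determinant is a power of $2$ times $j+1$ (type $A_j$) or a power of $2$ (types $B_j$, $C_j$, $D_j$, $E_7$, $E_8$). The determinant of the whole system must be $\det K$ times a square. Comparing odd parts rules this out, except when $A_{13}$ is enlarged to $B_{14}$, $C_{14}$ or $D_{14}$. These have square determinant, while $\det K=2$.

In the row $*$, the vectors of norm $2$ in $K$ form the system $A_2\oplus A_1^2$. Let $z$ be the weight of $A_4$ dual to $\alpha_1$. Then $z\in K^*$, $5z\in K$ and $z^2=4/5$, and the projection of $z$ to the span of $\alpha_1,\alpha_2$ has norm $2/3$. Suppose the roots of $K$ have full rank, and decompose $z$ with $p=5$. There is no $A_3$ among the vectors of norm $2$, so (W1) gives $z_0^2=2/3$. Then $z_1^2=2/15$, contrary to Lemma~\ref{split}.
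\end{proof}

\section{The reflections in the spheres}\label{s4}

\begin{theorem}\label{mirror}
Let $\P=\Gamma(S)$ be a weakly Apollonian Boyd--Maxwell packing, $\Lambda$ a reduced $\Gamma$-invariant lattice, $\nu\in\P$, and $p$ a prime. Suppose that $n\in\{10,12,16\}$; or that $n\in\{14,15\}$, $\nu$ lies in a cluster, and $p$ is odd. Then $R_\nu$ preserves $\Lambda_p$.
\end{theorem}

\begin{proof}
Suppose not. Let $W=\Gamma_\nu$, which has finite covolume in $H_\nu$ by (S1).

\smallskip\noindent\emph{A fixed class.}
Scale $\nu$ to be primitive in $\Lambda$. Since $\nu\notin\Lambda_p^{\flat\flat}=p\Lambda_p$, we may assume that $\nu\notin\Lambda_p^\flat$, after applying $\flat$ at $p$ if necessary. As $R_\nu$ does not preserve $\Lambda_p$, we have $p\mid Q(\nu)$. As in the proof of Lemma~\ref{reduced}, $\nu$ lies in a summand $U$. Thus
\[
\Lambda_p=U\oplus N,\qquad \Lambda_p\cap\nu^\perp=\Z_pv\oplus N,\qquad v^2=-\nu^2,
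\]
with $N$ reduced. The Witt index of $V\otimes\Q_p$ is at least $5$. For $n\geq12$ this follows from the dimension. For $n=10$ it follows from \eqref{form}, since $I_8$ is split over $\Q_p$ and $\la1,1,-10\ra$ is isotropic.

Make $\Lambda\cap\nu^\perp$ balanced at every prime $q\neq p$, keeping it $W$-invariant, and call the result $M$. It has rank $n+1\geq11$. Every $M_q$ has at least four hyperbolic summands, and for $q\neq p$ at least two of them are $U$. By Lemma~\ref{reduced}, applied to $\Lambda_p$ and the other $M_q$, every root $r$ of $W$ in $M$ has $Q(r)$ squarefree. By Theorem~\ref{primes}, applied after balancing at $p$ as well, the primes $q\neq p$ that divide $\det M$ are at most $7$.

The vector $x=v/v^2$ is the projection to $\nu^\perp$ of a vector of $\Lambda_p$, so $W$ fixes its class in $D=M^*/M$. This class has order $m\geq3$, a power of $p$, and there is an orthogonal decomposition $D=\la x\ra\oplus D'$. Multiplying $v$ by a unit, we may assume that $\eta=x^2$ is rational, with
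\[
\eta=2h/m\quad(p\text{ odd}),\qquad \eta=h/m\quad(p=2).
\]
Here $h$ is $1$ or the least non-residue modulo $p$ in the first case, and $h\in\{1,3,5,7\}$ in the second.

If $m=4$ we may also assume $\eta<1$. For then $n\in\{10,12,16\}$, so $W$ fixes the canonical class, and adding it to $x$ changes $\eta$ by $1$ modulo $2$. The new $x$ again generates the dual of a rank one summand, which we rename $\Z_2v$, and the hyperbolic summands are unchanged.

Let $y=x$ at $p$. At $q\neq p$, let $y$ be a primitive vector of norm $\eta$ in a summand $U$. In both cases the summand of $M_q$ that carries $y$ contains a vector $f$ with $f\cdot y=1$. When $y$ is placed at a cusp it is a weight, because $R_r(y)-y\in M$ for all roots $r$ of $W$. By (W1), and since the least non-residue is less than $\sqrt p+1$, only two cases remain:
\[
\eta=\frac{m-1}m\ \text{ with }m\in\{3,4,5,7,8\},\qquad\text{or}\qquad \eta=\frac43\ \text{ with }m=3 .
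\]

\smallskip\noindent\emph{The case $\eta=(m-1)/m$.}
At any cusp where $y$ is placed, the root system has a component $X=A_{m-1}$ whose span contains $y$, and $y$ generates $X^*/X$. Hence:
\begin{itemize}
\item[($\dagger$)] A vector of $M^*$ at the cusp whose product with $y$ is an integer projects into the root lattice $X$.
\end{itemize}

We first show that no hyperbolic summand is a $U(q)$. At each prime, let $z=f+z'$, where $z'$ lies in the dual of another hyperbolic summand and is chosen so that $z^2=2$. If some $M_q$ has a summand $U(q)$, take $z'\in U(q)^*\setminus U(q)$ there, and prescribe $e$ in a third hyperbolic summand. Then $z\notin M+\Q e$. Place $y$ and $z$ at a cusp. Since $z\cdot y=1$ and $z^2=2$, ($\dagger$) shows that the image of $z$ is a root of $X$, a contradiction. So every $M_q$ contains $U^4$.

Next we show that all roots of $W$ have norm $2$. Suppose $Q(r)=c>1$. Then $c\mid210$, and $r/c$ gives an element of $D'$ of norm $2/c$. If $c$ is even, a multiple of it has norm $\zeta=1$ modulo $2$. For $c=3,5,7,15,21,35,105$, a multiple has norm
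\[
\zeta=\tfrac23,\ \tfrac85,\ \tfrac47,\ \tfrac8{15},\ \tfrac67,\ \tfrac{18}{35},\ \tfrac{24}{35}
\]
respectively. We take $z$ in the class of this multiple, with $z\cdot y=1$. If $\zeta=8/5$, we can place $y$ and $z$ at a cusp with $z^2=8/5$, since $1/\eta\leq3/2$. This contradicts ($\dagger$).

Otherwise $1/2<\zeta\leq1$. Let $j=3$ if $\zeta<1$, and $j=4$ if $\zeta=1$. The second fundamental weight $\omega$ of $A_j$ has norm $1$ or $6/5$, so
\[
\zeta<\omega^2<\zeta+\tfrac12 .
\]
We require $z^2=2+\zeta$, and adjoin simple roots $r_1,\dots,r_j\in M$ of a system $A_j$ orthogonal to $y$, on which $z$ projects to $\omega$. The Gram matrix is positive definite, since $z^2>1/\eta+\omega^2$. Its off-diagonal entries form a tree with entries $\pm1$, and only the diagonal needs correcting. The cofactor of the corrected matrix at $(y,r_j)$ is $\pm2$. The cofactor at $(r_1,r_j)$ is, up to sign, the determinant of the $(y,z)$ block, which is odd when $q=2$. So the corank is at most $1$ at every prime. There are at most six vectors, so \eqref{embed} and Lemma~\ref{cusp} apply.

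At the cusp, ($\dagger$) shows that $z$ projects to a root $\rho$ of $X$, and that each $r_i$ lies in $X$ or is orthogonal to it. As $A_j$ is connected, the same alternative holds for all $i$. If the $r_i$ are orthogonal to $X$, then $z^2\geq2+\omega^2$, which is false. If they lie in $X$, then $\rho,r_1,r_2,r_3$ generate a system $D_4$ inside $A_{m-1}$, which is impossible.

Thus (N) applies to $M$. Since $m\geq3$ and $n\neq11$, it gives $n=12$ and $M\cong U\oplus E_8\oplus A_3$. Then $p=2$ and $\det M=-4$. But for $n=12$ and $p=2$, the determinant of $N$ is divisible by $8$, a contradiction.

\smallskip\noindent\emph{The case $\eta=4/3$.}
We claim that no element of $D'$ has norm $\zeta$ modulo $2$ with
\begin{equation}\label{gap}
3/4<\zeta<4/3 .
\end{equation}
Suppose one does. Then every $M_q^*$ contains a vector $z$ with $z\cdot y=1$ and $z^2=\zeta$. To get it, add to $f$ a representative of the class and a suitable vector in an unused summand $U$. At $q=3$ there may be no such summand, but then there is a summand $U(3)$, whose dual represents all of $\frac13\Z_3$. Place $y$ and $z$ at a cusp, with $e$ orthogonal at $q=2$ to the summand $U$ containing $y$ and $f$. The case $A_2(2)$ of (W2) cannot occur: $3y$ would be a sum of roots of norm $4$, and these have even product with $f$. In the other cases $z$ projects to a weight, and (W2) gives $\zeta\geq4/3$. This proves the claim.

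It follows that $D'_7=0$, as otherwise $6/7$ or $8/7$ would be a norm. This excludes $n=14$, because the anisotropic part of $I_{14}\oplus\la-14\ra$ over $\Q_7$ has dimension $3$, so that $7\mid\det M$.

Suppose $D'_5\neq0$. Since $4/5$ is not a norm, $D_5'$ has order $5$ and norms $\pm2/5$. Each of $1/2$, $3/2$, $2/3$, $4/3$ differs by $2/5$ from a number in the interval \eqref{gap}, and $1$ lies in that interval. So $D'_2=D'_3=0$ and $\det M=-15$. Then $M$ has even rank, so $n=15$, and $M$ has the discriminant form of $A_{14}$. Thus $M\cong L_{15}$, contrary to Theorem~\ref{table}. Hence $D'_5=0$. This excludes $n=15$, for which $\det M$ is $-15$ times a square.

So $n\in\{10,12,16\}$. The rank of $M$ is odd, so $D'_2\neq0$. By Lemma~\ref{reduced}, if $|D'_2|>2$ then it has an element of norm $1$. So $D'_2$ has order $2$, and its generator has norm $1/2$ or $3/2$. By \eqref{gap}, $D'_3$ has no element of norm $2/3$ in the first case, and none of norm $4/3$ in the second. So $D$ has orthogonal generators of prime order with norms
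\[
(\tfrac43,\tfrac12),\qquad(\tfrac43,\tfrac32),\qquad(\tfrac43,\tfrac12,\tfrac43),\qquad\text{or}\qquad(\tfrac43,\tfrac32,\tfrac23).
\]
Milgram's formula gives $n-1\equiv7,5,5,7\pmod8$ respectively, so $n=16$. The determinant of $\Lambda_3=U\oplus N$ then has even valuation, so $D'_3=0$ and we are in the first case. No element of $D'$ has order $c>1$ and norm $2/c$, so all roots of $W$ have norm $2$. This contradicts (N), since $M$ has rank $17$ and $3\mid\det M$.
\end{proof}

\section{The list of dimensions}\label{s5}

\begin{theorem}\label{main}
Let $n\geq2$.
\begin{itemize}
\item[(a)] There is a weakly Apollonian Boyd--Maxwell packing in $n$ dimensions if and only if $n\leq9$ or $n=18$.
\item[(b)] For $n\neq7$, there is an Apollonian Boyd--Maxwell packing in $n$ dimensions if and only if $n\leq9$ or $n=18$.
\item[(c)] There is an arithmetic Apollonian Boyd--Maxwell packing in $n$ dimensions if and only if $n\in\{2,3,4,5,6,8,9,18\}$.
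\end{itemize}
\end{theorem}

\begin{proof}
Apollonian examples for $n\leq6$ are given in \cite{Bar19}, and for $n=8,9$ in \cite{Bar20}. They are arithmetic, since the Coxeter graphs of their supergroups have only simple and bold edges. The cross section in \cite[\S4]{Bar20} is weakly Apollonian with $n=7$, and Theorem~\ref{eighteen} covers $n=18$.

Conversely, let $\P$ be weakly Apollonian with cluster $s_0,\dots,s_{n+1}$, and suppose that $n\geq10$ and $n\neq18$. By (S1) and \eqref{form}, the space $I_n\oplus\la-n\ra$ contains a reflective lattice. When $n$ is odd, every lattice in a similar space has determinant $-n$ times a square. So (E) gives $n\leq19$, and Theorem~\ref{primes} excludes $n=11,13,17,19$. Thus $n\in\{10,12,14,15,16\}$.

Scale the form so that $s_i^2=2$, and choose a reduced $\Gamma$-invariant lattice $\Lambda$. Let $p$ be odd. By Theorem~\ref{mirror}, some multiple $\lambda s_i$ is a root of $\Lambda_p$. Since $Q(\lambda s_i)=\lambda^2$, Lemma~\ref{reduced} shows that $\lambda$ is a unit. Hence $\Lambda_p$ contains
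\[
\textstyle\sum\Z_ps_i=(\la2\ra\oplus U\oplus A_{n-1})\otimes\Z_p ,
\]
and the two are equal because $p^2\nmid n$.

For $n=14,15$, the lattice $\Lambda\cap s_0^\perp$ is reflective by (S1) and agrees with $L_n$ at odd primes. For $n=10,12,16$, Theorem~\ref{mirror} shows that the supergroup preserves $\Lambda$, so $\Lambda$ is reflective by (S1), and it too agrees with $L_n$ at odd primes. Both contradict Theorem~\ref{table}.

Finally, suppose $n=7$ and $\P$ is arithmetic. Choose $\Lambda$ reduced and invariant under the supergroup. The same argument shows that $\Lambda$ is reflective and agrees with $L_7$ at odd primes, contrary to Theorem~\ref{table}.
\end{proof}

\begin{remark}
We do not know whether there is an Apollonian Boyd--Maxwell packing in seven dimensions that is not arithmetic. There is an example if the invariant lattice is dropped from the definition. Baragar's cross section has three orbits of spheres. Keep the orbit that contains the cluster, and adjoin the reflections in the other two to the group. By (S2) the result is a maximal packing, and every one of its spheres lies in a cluster. The added reflections do not preserve the lattice.
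\end{remark}

\begin{remark}
The reflection group of a packing with integer curvatures preserves a lattice \cite{KK21}, so Theorem~\ref{main} covers the integral crystallographic packings of \cite{KN19}. For reflection groups that preserve no lattice, the general bounds on the dimension of Coxeter polytopes (see \cite{GZ26}) still apply, but our argument does not exclude dimensions $10$ through $17$.
\end{remark}

\end{document}
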